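# The optimal order of contact for fanning curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez Paiva and Durán proved that two fanning curves of $n$-planes in $\mathbb R^{2n}$ are congruent if and only if the Schwarzians of their normal frames are conjugate by a constant matrix. We replace this condition by a pointwise condition on finite jets, and we determine the least order that suffices. It is $2n-1$ for $n\ge4$ and $2n+1$ for $n\le3$. For Lagrangian curves it is $n+2$ in every signature. We also find the optimal order in every Grassmannian $\mathrm{Gr}(n,kn)$. The main step is a sharp theorem on commuting derivatives of two matrix functions.

## 1. Introduction

Curves are smooth and parametrized by an open interval $I$. We consider two geometries $(M,G)$.

**(L)** $M=\mathrm{Gr}(n,kn)$ with $k\ge2$, and $G=\mathrm{GL}(kn,\mathbb R)$. A curve spanned by the columns of a $kn\times n$ matrix $A(t)$ is *fanning* if $(A|A'|\cdots|A^{(k-1)})$ is always invertible.

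**(S)** $M$ is the Lagrangian Grassmannian of $\mathbb R^{2n}$, $G=\mathrm{Sp}(2n,\mathbb R)$, and $k=2$. If $J$ is the matrix of the symplectic form, the Wronskian $-A^TJA'$ of a fanning curve is symmetric and nondegenerate. All curves are assumed to have the same signature, which is arbitrary.

Write $j^q\ell(t)$ for the $q$-jet at $s=0$ of $s\mapsto\ell(t+s)$. Curves $\ell,\tilde\ell$ are *congruent* if $\tilde\ell=g\ell$ for some $g\in G$. They have *contact of order $q$* if for each $t$ there is $g_t\in G$ with $j^q\tilde\ell(t)=g_t\,j^q\ell(t)$. No regularity of $t\mapsto g_t$ is assumed.

### Previous results

For $k=2$, Álvarez Paiva and Durán [1, Theorems 4.3 and 6.8] reduce congruence to conjugacy of the Schwarzians of normal frames by a *constant* matrix. Durán and Peixoto [2, Theorem 2.4] extend this to all $k$. Canonical frames and complete systems of invariants for more general curves were constructed by Zelenko and Li [3] and by Doubrov and Zelenko [4]; see also [5].

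The criteria in [1, 2] require integrating a differential equation and then finding one conjugating matrix that works at all times. They do not say how many derivatives must be compared pointwise. That is the classical order-of-contact problem, studied for homogeneous spaces by Griffiths [6], Green [7] and Jensen [8].

The standard argument, due to Cartan and used by Singer [9], counts how often the dimension of the isotropy group can drop. In case (L) it gives a bound of about $n^2+k$. Linear bounds are familiar when the isotropy is compact, as in the rigidity theorem of Cowen and Douglas [10] for holomorphic curves. I know of no previous linear bound in case (L) or in the indefinite case (S), and of no determination of the optimal order for general $n$.

### New results

Put
$$
\nu=\nu(n)=\begin{cases}2n-2,&n\le3,\\ 2n-4,&n\ge4,\end{cases}
\qquad
r=\begin{cases}\nu&\text{in case (L)},\\ n-1&\text{in case (S)},\end{cases}
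\qquad q=k+1+r .
$$
Thus in $\mathrm{Gr}(n,2n)$ we have $q=3,5,7,7,9,11,\dots$ for $n=1,2,3,4,5,6,\dots$. In case (S), $q=n+2$.

**Theorem A.** *Let $\ell$ be a fanning curve in case (L) or (S).*

1. *There is a dense open set $\Omega\subset I$, depending only on $\ell$, such that every curve having contact of order $q$ with $\ell$ is congruent to $\ell$ on each component of $\Omega$. In case (L), $\Omega$ is the set where the dimension of the stabilizer of $j^q\ell(t)$ is locally constant.*
2. *If $\ell$ is real analytic, every smooth curve having contact of order $q$ with $\ell$ is congruent to $\ell$ on all of $I$.*
3. *A smooth $\ell$ is homogeneous, that is, of the form $\exp(t\Xi)\ell_*$ with $\Xi\in\mathfrak g$, if and only if the jets $j^q\ell(t)$, $t\in I$, lie in one $G$-orbit.*
4. *For every $n$, every $k$ and every signature, each of (1)–(3) fails if $q$ is replaced by $q-1$, even for analytic curves.*

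No genericity assumption is made on the curvature. The set $\Omega$ cannot be omitted for smooth curves (Section 5.4). Part (3) is a finite-order version of [1, Theorem 5.5].

For $k=2$ the theorem gives a test that needs no integration. Take any frame $A$, write $A''+A'P+AQ=0$, and let $S=2Q-\frac12P^2-P'$ be its Schwarzian. Put $\nabla T=T'+\frac12[T,P]$.

**Corollary B.** *Consider two fanning curves in $\mathrm{Gr}(n,2n)$, one of them analytic.*

1. *They are congruent if and only if, for each $t$ separately, their tuples $(S,\nabla S,\dots,\nabla^{\nu}S)(t)$ are simultaneously similar.*
2. *If both are Lagrangian with positive definite Wronskian, they are symplectically congruent if and only if the traces of all words in $S,\nabla S,\dots,\nabla^{n-1}S$ agree as functions of $t$.*

*In both statements the number of derivatives is optimal.*

The algebraic core is the following result.

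**Theorem C.** *Let $F$ be a differential field of characteristic $0$, and let $X,K\in M_n(F)$. Either of the following conditions implies that $[X^{(a)},K^{(b)}]=0$ for all $a,b\ge0$.*

1. *$[X,K^{(j)}]=0$ for $0\le j<\nu(n)$.*
2. *$[X,K^{(j)}]=0$ for $0\le j<n-1$, where $X$ is skew-adjoint and $K$ is self-adjoint for a symmetric form $\eta=\mathrm{diag}(\pm1,\dots,\pm1)$.*

*Both bounds are optimal.*

The case $X=K$, and the use of Wronskians for it, go back to a 1934 letter of Schur. Holtz, Mehrmann and Schneider [11] report his criterion as the pairwise commutation of $K,K',\dots,K^{(n-1)}$. Theorem C and Lemma 1 below show that $K,\dots,K^{(n-2)}$ suffice when $n\ge4$. The example in Section 5.1 shows that $K,\dots,K^{(n-3)}$ do not.

## 2. Commuting derivatives

In this section $x_j$ denotes the $j$-th derivative of a vector or matrix $x$ over $F$. Spans are taken over $F$, and $1$ is the identity matrix.

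We often use the following fact. If $x_d\in\operatorname{span}(x_0,\dots,x_{d-1})$, then this span is closed under differentiation. Hence, if all the derivatives of $x$ span a space of dimension $d$, then $x_0,\dots,x_{d-1}$ is a basis of it.

### 2.1. Two lemmas

**Lemma 1.** *Let $\beta$ be an $F$-bilinear map satisfying the Leibniz rule. Suppose $\beta(x,y_j)=0$ for $j<m$. Then*
$$
\beta(x_a,y_b)=0\quad(a+b<m),\qquad \beta(x_a,y_{m-a})=(-1)^a\beta(x,y_m).
$$
*If $\beta(x,y_m)\ne0$, then $x_0,\dots,x_m$ are linearly independent.*

*Proof.* The formulas follow by induction on $a$ from $\beta(x_{a+1},y_b)=\beta(x_a,y_b)'-\beta(x_a,y_{b+1})$. For the last assertion, pair a linear relation with highest index $a$ against $y_{m-a}$. ∎

For $Y\in M_n(F)$, let $\pi(Y)=(\operatorname{col}Y,\operatorname{row}Y)\in F^{n-1}\oplus F^{n-1}$ consist of the first column and first row of $Y$, each with the $(1,1)$ entry deleted. Then
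$$
[Y,T]_{11}=\operatorname{row}Y\cdot\operatorname{col}T-\operatorname{row}T\cdot\operatorname{col}Y=:\omega(\pi Y,\pi T),
$$
where $\omega$ is a nondegenerate alternating form on $F^{2n-2}$.

**Lemma 2.** *Let $Y(a),T(b)\in M_n(F)$, $0\le a,b\le m$, be any matrices. Suppose that $[Y(a),T(b)]$ equals $0$ for $a+b<m$ and $\pm Z$ for $a+b=m$, where $Z\neq0$. After conjugation by a rational matrix, the $\pi Y(a)$ are linearly independent, and so are the $\pi T(b)$. In particular $m\le2n-3$.*

*Proof.* Rational idempotents of rank one span $M_n(F)$, so one of them, $N$, has $\operatorname{tr}(NZ)\neq0$. Conjugating $N$ to $E_{11}$ makes $Z_{11}\ne0$. The matrix $\big(\omega(\pi Y(a),\pi T(b))\big)$ is then anti-triangular and nonsingular. ∎

Call the least $\mu$ with $Z:=[X,K_\mu]\ne0$ the *order* of the pair $(X,K)$. If there is no such $\mu$, then all $X_a$ commute with all $K_b$ by Lemma 1. Otherwise
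$$
[X_a,K_b]=0\quad(a+b<\mu),\qquad [X_a,K_{\mu-a}]=(-1)^aZ. \tag{2.1}
$$
Lemma 2 gives $\mu\le2n-3$. This proves Theorem C(1) for $n\le3$.

### 2.2. Proof of Theorem C(2)

Suppose the order $\mu$ is finite. The matrix $Z$ is self-adjoint and nonzero, so there is $v\in\mathbb Q^n$ with $\langle v,Zv\rangle\ne0$. We have
$$\langle v,[X,K_j]v\rangle=-2\langle Xv,K_jv\rangle .$$
By Lemma 1, the vectors $X_0v,\dots,X_\mu v$ are independent. They lie in the hyperplane $v^\perp$, so $\mu\le n-2$. This contradicts the hypothesis. ∎

### 2.3. Proof of Theorem C(1) for $n\ge4$

We must exclude the orders $2n-3$ and $2n-4$. Replacing $X$ by $X'$ lowers the order by one, so suppose that $\mu=2n-4$. Note that $\mu\ge n$.

The order is unchanged if we exchange $X$ and $K$, transpose both, or replace $X$ by $fX+g1$ with $f,g\in F$ and $f\ne0$. We may assume $F$ is algebraically closed. Put
$$\mathcal S_a(X)=\operatorname{span}(1,X_0,\dots,X_a).$$
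This space is unchanged by $X\mapsto fX+g1$.

By Lemma 2, every pair of order $2n-4$ has the following two properties.

**(a)** The matrices $1,X_0,\dots,X_\mu$ are independent, and likewise for $K$. This holds because $\pi(1)=0$.

**(b)** The matrices $X_1,\dots,X_\mu$ do not commute pairwise. Otherwise their images under $\pi$ would span an isotropic subspace of $F^{2n-2}$ of dimension $\mu\ge n$.

**Step 1. We may assume that $\mathcal S_a(X)$ is an algebra for $0\le a\le n-3$.**

In the basis given by Lemma 2, the vectors $\pi K_0,\dots,\pi K_\mu$ span a hyperplane of $F^{n-1}\oplus F^{n-1}$. This hyperplane projects onto at least one summand. After transposing if necessary, the derivatives of $\operatorname{col}K$ span $F^{n-1}$. Hence
$$e_1,\ K_0e_1,\ \dots,\ K_{n-2}e_1$$
is a basis of $F^n$.

Let $\mathcal A$ be the commutant of $K_0,\dots,K_{n-2}$. The map $Y\mapsto Ye_1$ is injective on $\mathcal A$, so $\dim\mathcal A\le n$. By (2.1), $\mathcal A$ contains $\mathcal S_{n-3}(X)$, which has dimension $n-1$. There are two possibilities.

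- If $\dim\mathcal A=n-1$, then $\mathcal S_{n-3}(X)=\mathcal A$ is an algebra.
- If $\dim\mathcal A=n$, then $\mathcal Ae_1=F^n$, so the commutant of $\mathcal A$ has dimension at most $n$. It contains the $n$-dimensional space $\mathcal S_{n-2}(K)$, which is therefore an algebra. In this case exchange $X$ and $K$.

Finally, for $1\le a<\mu$, property (a) gives
$$\mathcal S_{a-1}(X)=\{Y\in\mathcal S_a(X):Y'\in\mathcal S_a(X)\}.$$
By the Leibniz rule, $\mathcal S_{a-1}(X)$ is an algebra whenever $\mathcal S_a(X)$ is. This proves Step 1.

From now on write $\mathcal S_a=\mathcal S_a(X)$. Since $n\ge4$, both $\mathcal S_0$ and $\mathcal S_1$ are algebras.

**Step 2. We may assume that $X^2=0$.**

The minimal polynomial of $X$ is quadratic. After a change $X\mapsto fX+g1$, either $X^2=0$ or $X^2=X$. Suppose $X^2=X$.

Then $X_1=XX_1+X_1X$, so $X_1$ and $XX_1$ are block off-diagonal for the decomposition $\operatorname{im}X\oplus\ker X$. Since $XX_1\in\mathcal S_1$, it follows that $XX_1=cX_1$, and $c^2=c$. Replacing $X$ by $1-X$ if necessary, we have $XX_1=X_1$ and $X_1X=0$.

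Consequently $\operatorname{im}X$ is closed under differentiation and contains every $\operatorname{im}X_b$. The identity $X_{a+1}w=(X_aw)'-X_aw'$ shows inductively that $X_a$ kills $\operatorname{im}X$ for all $a\ge1$. Thus $X_aX_b=0$ for $a,b\ge1$, contradicting (b).

**Step 3. We have $XX_1=0$.**

Suppose $B:=XX_1=-X_1X$ is nonzero. Write $B=\alpha1+\beta X+\gamma X_1$. The equations $XB=BX=0$ give $\alpha X\pm\gamma B=0$, so $B=\beta X$. Replacing $X$ by $X/\beta$, we obtain
$$XX_1=X=-X_1X .$$

Expand $X_1^2$ in the basis $1,X,X_1$, and multiply by $X$ on each side in turn. This shows that $X_1^2\in1+FX$, so $X_1$ is invertible. If $Xw=0$, then $X_1w=-Xw'$. Hence $X_1$ maps $\ker X$ injectively into $\operatorname{im}X\subset\ker X$. Therefore $\ker X=\operatorname{im}X$ and $n=2d$.

The matrix $X_1$ acts as $-1$ on this subspace and as $+1$ on the quotient. Conjugate all the matrices $X_a,K_b$ by one element of $\mathrm{GL}_n(F)$ so that
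$$
X_0=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad X_1=\begin{pmatrix}-1&0\\0&1\end{pmatrix},
$$
with $d\times d$ blocks. The relations (2.1) are preserved, and the rest of this step uses only them.

For $b\le\mu-2$ the matrix $K_b$ commutes with $X_0$ and $X_1$, so $K_b=\operatorname{diag}(T(b),T(b))$. Choose a block position in which $Z$ is nonzero, and let $Y(a)$ be the block of $X_{a+2}$ in that position. Lemma 2, applied in $M_d(F)$, gives $\mu-2\le2d-3$. Thus $\mu\le n-1$, a contradiction.

**Step 4. We have $XX_j=0$ for all $j\le n-3$.**

Otherwise let $m$ be the least index with $B:=XX_m\ne0$, so that $2\le m\le n-3$. By Lemma 1,
$$X_iX_j=0\quad(i+j<m),\qquad X_iX_{m-i}=(-1)^iB. \tag{2.2}$$

We need the following observation.

$(\ast)$ *Let $Y\in\mathcal S_{m-1}$. If $YX_j=0$ for all $j<m$, or if $X_jY=0$ for all $j<m$, then $Y\in FX$.*

Indeed, the case $j=0$ shows that the coefficient of $1$ in $Y$ vanishes. If the highest $X_i$ occurring in $Y$ had $i\ge1$, the product with $X_{m-i}$ would be a nonzero multiple of $B$.

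Now $B=-X_1X_{m-1}$ lies in $\mathcal S_{m-1}$, and $BX_j=\pm X_mXX_j=0$ for $j<m$. So $(\ast)$ gives $B=cX$ with $c\ne0$. In particular $X_1^2\in FX$, and $X_1$ is nilpotent. It therefore acts as zero, on both sides, on the one-dimensional space $\mathcal S_m/\mathcal S_{m-1}$. Hence $X_1X_m$ and $X_mX_1$ lie in $\mathcal S_{m-1}$.

By (2.2) and $B=cX$, for all $j<m$,
$$X_j(X_1X_m-cX_1)=0,\qquad (X_mX_1-(-1)^mcX_1)X_j=0 .$$
Put $D(i)=(-1)^iX_iX_{m+1-i}$. Applying $(\ast)$ gives, modulo $FX$,
$$D(1)\equiv-cX_1,\qquad D(m)\equiv cX_1 .$$

On the other hand, differentiating $(-1)^iX_iX_{m-i}=cX$ gives $D(i)-D(i+1)\equiv cX_1$. Summing over $1\le i\le m-1$ yields $-2cX_1\equiv(m-1)cX_1$. So $X_1\in FX$, contradicting (a).

**Step 5. The matrix $X$ has rank one.**

Let $R_j=\operatorname{im}X_0+\dots+\operatorname{im}X_j$. By Step 4, $R_{n-3}\subset\ker X$.

Suppose $R_j=R_{j+1}$ for some $j<n-3$. Then $R_j$ is closed under differentiation, so $XX_b=0$ for all $b$. Lemma 1 then gives $X_aX_b=0$ for all $a,b$, contradicting (b). Hence
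$$\operatorname{rank}X+n-3\le\dim R_{n-3}\le n-\operatorname{rank}X,$$
and $\operatorname{rank}X=1$.

**Step 6. Rank one is impossible.**

Write $X=u\psi$, with $u$ a column and $\psi$ a row. Over the ring $F[\varepsilon]/(\varepsilon^\mu)$ put $\hat u=\sum u_j\varepsilon^j/j!$ and $\hat\psi=\sum\psi_j\varepsilon^j/j!$.

The matrix $K$ commutes with $X_0,\dots,X_{\mu-1}$, hence with $\hat u\hat\psi$. Both $\hat u$ and $\hat\psi$ have an invertible coordinate. Therefore $K\hat u=\lambda\hat u$ and $\hat\psi K=\lambda\hat\psi$ for a single scalar $\lambda=\sum c_i\varepsilon^i/i!$, with coefficients $c_i\in F$. Subtracting $c_01$ from $K$, we get
$$
Ku_j=\sum_{i=1}^j\binom ji c_i\,u_{j-i},\qquad
\psi_jK=\sum_{i=1}^j\binom ji c_i\,\psi_{j-i}\qquad(j<\mu). \tag{2.3}
$$

If all these $c_i$ vanished, then, since $\mu\ge n$, the matrix $K$ would annihilate all derivatives of $u$ and of $\psi$. It would then commute with $X_\mu$, which is false. Let $l\geq1$ be the least index with $c_l\ne0$.

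Let $d\le n$ be the dimension of the span of all the $u_j$. We have $Ku_j=0$ for $j<l$ and $Ku_l\ne0$, so $l<d$. By (2.3), $K$ maps $\operatorname{span}(u_0,\dots,u_{d-1})$ onto $\operatorname{span}(u_0,\dots,u_{d-1-l})$. The first span contains $u_d$. If $d<\mu$, however, (2.3) shows that $Ku_d$ has a nonzero coefficient on $u_{d-l}$.

Thus $d\ge\mu=2n-4$, which forces $n=d=\mu=4$. So $u_0,\dots,u_3$ is a basis of $F^4$, and $1\le l\le3$.

Since $\psi_iK=0$ for $i<l$, we have $\psi_iu_j=0$ whenever $i\le l-1$ and $j\le3-l$. Such pairs $(i,j)$ realize each of the sums $0,1,2$. By Lemma 1,
$$\psi_iu_j=0\quad(i+j\le2),\qquad \psi_iu_{3-i}=(-1)^i\delta,$$
where $\delta=\psi u_3$ is nonzero because $\psi\neq0$. Computing $\psi_lKu_3$ from each formula in (2.3) gives
$$c_l\,\delta=(-1)^l\binom3l c_l\,\delta .$$
But $(-1)^l\binom3l$ equals $-3$, $3$ or $-1$. This contradiction completes the proof. ∎

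Optimality is proved in Section 5.

**Remark.** Theorem C also holds for smooth matrix functions on an interval. To see this, apply it to their Taylor series at each point $t_0$, with $F=\mathbb R((t-t_0))$.

## 3. Jets of curves and jets of curvature

In case (L) let $H=\mathrm{GL}(n,\mathbb R)$ and $W=M_n(\mathbb R)^{k-1}$. In case (S) let $\eta=\operatorname{diag}(\pm1)$ have the chosen signature, let $H=O(\eta)$, and let $W$ be the space of $\eta$-self-adjoint matrices. In both cases $H$ acts on $W$ by conjugation.

The next proposition is the moving-frame description from [1, 2]. We include a proof because we need the exact orders of the jets.

**Proposition 3.** *Each fanning curve $\ell$ has a curvature $K:I\to W$, defined up to conjugation by a constant element of $H$, with the following properties.*

1. *Every smooth $K$ occurs, and $K$ is analytic if and only if $\ell$ is.*
2. *Two curves are congruent on an interval if and only if their curvatures are conjugate there by a constant element of $H$.*
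3. *For $p\ge0$, two jets $j^{k+1+p}\ell(t)$ and $j^{k+1+p}\tilde\ell(\tilde t)$ are $G$-equivalent if and only if $j^pK(t)$ and $j^p\tilde K(\tilde t)$ are $H$-conjugate. The corresponding stabilizers are isomorphic.*
4. *If $K(t)=e^{tY}K_*e^{-tY}$ with $Y\in\mathfrak h$, then $\ell$ is homogeneous.*
5. *For $k=2$, $K$ is the Schwarzian of a normal frame (a Lagrangian normal frame in case (S)).*

*Proof.* In case (S) choose coordinates in which $J=\begin{pmatrix}0&-\eta\\ \eta&0\end{pmatrix}$. Let $\ell_0(s)$ be spanned by the block column $(1,s1,\dots,s^{k-1}1)^T$. Then $\ell_0(s)=e^{sE}\ell_0(0)$, where $E\in\mathfrak g$ has subdiagonal scalar blocks $1,2,\dots,k-1$ and all other blocks zero. Put $z=j^k\ell_0(0)$, and embed $H$ in $G$ by $h\mapsto\operatorname{diag}(h,\dots,h)$.

*The manifold $\mathcal O$ of fanning $k$-jets is $G/H$.* Let $A(s)=\sum A_is^i$ be the Taylor series of a fanning frame. For each invertible $h_0$ there is a unique $h(s)=\sum_{i\le k}h_is^i$ such that the coefficient of $s^k$ in $B=Ah$ vanishes. Indeed, this condition reads
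$$A_kh_0+A_{k-1}h_1+\dots+A_0h_k=0,$$
and $(A_0|\cdots|A_{k-1})$ is invertible.

The resulting matrices $g=(B_0|\cdots|B_{k-1})$ are exactly the invertible matrices carrying $z$ to the given jet. In case (S), the identity $B^TJB=0$ gives $B_0^TJB_0=B_1^TJB_1=0$. So $g$ is symplectic precisely when $-B_0^TJB_1=\eta$, and this can be arranged by the choice of $h_0$. For $\ell_0$ itself, $h_1=\dots=h_k=0$. Thus $G$ is transitive on $\mathcal O$, and the stabilizer of $z$ is $H$.

*Definition of $K$.* Let $\mathfrak m\subset\mathfrak g$ consist of the matrices whose diagonal blocks sum to zero. It is an $H$-invariant complement of $\mathfrak h$, it contains $E$, and we identify it with $T_z\mathcal O$. The prolongation $\gamma(t)=j^k\ell(t)$ has a horizontal lift $g:I\to G$, meaning that $gz=\gamma$ and $g^{-1}g'\in\mathfrak m$. This lift is unique up to right multiplication by a constant element of $H$.

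In jet coordinates $(x_0,\dots,x_k)$, call a tangent vector *holonomic* if it has the form $(x_1,\dots,x_k,w)$. These vectors are exactly the velocities of prolongations, so the notion is $G$-invariant. A curve in $\mathcal O$ is a prolongation if and only if all its velocities are holonomic.

Near $\ell_0(0)$ use the usual chart of graphs. This chart is $W$, with $H$ acting by conjugation. Hence the holonomic vectors at $z$ are $E+\iota(w)$, $w\in W$, where $\iota:W\to\mathfrak m$ is linear, injective and $H$-equivariant. Define $K$ by
$$g^{-1}g'=E+\iota(K). \tag{3.1}$$

Properties (1) and (2) follow from existence, uniqueness and analyticity for the linear equation (3.1) and for horizontal lifts.

For (3), note that $j^{k+1+p}\ell(t)$ is the same datum as $j^{p+1}\gamma(t)$. Once $g(t)$ is chosen, this datum is equivalent to $j^{p+1}g(t)$, because the horizontal lift solves a first-order equation. By (3.1), $j^{p+1}g(t)$ is equivalent to the pair $(g(t),j^pK(t))$. Replacing $g$ by $gh$ replaces $K$ by $h^{-1}Kh$. So the space of fanning $(k+1+p)$-jets is $G\times_HW^{p+1}$, which proves (3).

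For (4), put $\Xi=E+\iota(K_*)+Y$. Then $g(t)=e^{t\Xi}e^{-tY}$ solves (3.1), so $\ell$ is congruent to $e^{t\Xi}\ell_0(0)$.

For (5), a normal frame satisfies $A''=-\frac12AS$, and $g=(A|A')$ has $g^{-1}g'\in\mathfrak m$. In case (S), $g$ is symplectic by [1, Lemma 6.5]. The subspace $g(t)^{-1}\ell(t+s)$ is the graph of $s1+\frac16S(t)s^3+O(s^4)$. So $g$ is a horizontal lift and $K=S$. ∎

## 4. Proof of Theorem A(1)–(3) and Corollary B

**Lemma 4.** *Let $\mathbf K(t),\mathbf L(t)$ be smooth finite tuples of elements of $W$ that are $H$-conjugate for every $t$. Suppose the commutant of $\mathbf K(t)$ in $M_n(\mathbb R)$ has constant dimension. Then any conjugating element at $t_0$ extends to a smooth conjugating curve $h(t)\in H$ near $t_0$.*

*Proof.* The spaces $\{Y:Y\mathbf K(t)=\mathbf L(t)Y\}$ have constant dimension, so they form a smooth vector bundle. Take a local section $Y(t)$ through the given element. It is invertible near $t_0$, which settles case (L).

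In case (S), taking adjoints shows that $Y^*Y$ commutes with $\mathbf K$. Also $Y^*Y=1$ at $t_0$. Put $h=Y(Y^*Y)^{-1/2}$, using the binomial series. ∎

**Proof of A(1).** Let $K$ be the curvature of $\ell$. Let $C_p(t)\subset M_n(\mathbb R)$ be the commutant of all components of $K(t),\dots,K^{(p)}(t)$. Let $\Omega$ be the set of points near which $\dim C_r$ and $\dim C_\nu$ are both constant. It is open and dense. In case (L) we have $r=\nu$, and Proposition 3(3) gives the stated description of $\Omega$. Fix a component $U$ of $\Omega$.

If $Y(t)$ is a smooth local section of $C_\nu$ over $U$, then Theorem C(1), applied to each component of $K$, shows that $Y'$ is again a section. Hence $C_\nu(t)$ is a fixed subspace $C$ for $t\in U$. In particular,
$$\text{every element of }C\text{ commutes with }K(t)\text{ for all }t\in U. \tag{4.1}$$

Let $L$ be the curvature of a curve having contact of order $q$ with $\ell$, and let $t_0\in U$. By Proposition 3(3) and Lemma 4, near $t_0$ there is a smooth $h(t)\in H$ with
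$$L^{(j)}=hK^{(j)}h^{-1}\qquad(0\le j\le r).$$
As in Singer's argument [9], we differentiate these equations. For $\xi=h^{-1}h'\in\mathfrak h$ we get $[\xi,K^{(j)}]=0$ for $j<r$.

By Theorem C, using part (2) in case (S), $\xi$ commutes with all derivatives of $K$. So $\xi(s)\in C$. By (4.1), $h(s)K(t)h(s)^{-1}$ does not depend on $s$. Taking $s=t$ gives $L=h(t_0)Kh(t_0)^{-1}$ near $t_0$.

Suppose two constants $h_1,h_2\in H$ conjugate $K$ to $L$ on a common open subinterval of $U$. Then $h_1^{-1}h_2\in C$, so $h_1Kh_1^{-1}=h_2Kh_2^{-1}$ on all of $U$. By connectedness, one constant works on all of $U$. Now apply Proposition 3(2). ∎

**Proof of A(2).** If $K$ is analytic, $I\setminus\Omega$ is closed and discrete in $I$. At one of its points, $L$ equals $h_-Kh_-^{-1}$ on the left and $h_+Kh_+^{-1}$ on the right. Since $L$ is smooth, these two analytic functions have the same Taylor series there, so they coincide on $I$. Hence one constant conjugates $K$ to $L$ everywhere. ∎

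**Proof of A(3).** Necessity is clear. For sufficiency, assume $0\in I$. All the jets $j^rK(t)$ are conjugate to $j^rK(0)$. By Lemma 4, near $0$ we have $K^{(j)}(t)=h(t)K^{(j)}(0)h(t)^{-1}$ for $j\le r$, with $h$ smooth and $h(0)=1$.

Put $Y=h'(0)$. Differentiating gives $K^{(j+1)}(0)=[Y,K^{(j)}(0)]$ for $j\le r$. So $\tilde K(t)=e^{tY}K(0)e^{-tY}$ has the same $r$-jet at $0$ as $K$, and all its $r$-jets are conjugate to that one.

A curve with curvature $\tilde K$ is analytic and homogeneous, and it has contact of order $q$ with $\ell$. By A(2), it is congruent to $\ell$. ∎

**Proof of Corollary B.** If $V'=\frac12PV$ with $V$ invertible, then $AV$ is a normal frame with Schwarzian $V^{-1}SV$ [1, Proposition 4.2 and Corollary 3.6]. The $j$-th derivative of this Schwarzian is $V^{-1}(\nabla^jS)V$. Part (1) now follows from Proposition 3 and Theorem A(2).

For part (2), the curvatures are symmetric and $H=O(n)$. Two tuples of real symmetric matrices are simultaneously orthogonally conjugate if and only if the traces of all words in them agree [12]. So the same argument applies. Optimality follows from Theorem A(4), proved next. ∎

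## 5. Optimality

Let $n\ge2$. We construct functions
$$K(t)=e^{tY}K(0)e^{-tY}\in W,\qquad X(t)=e^{tY}X(0)e^{-tY}\in\mathfrak h,\qquad Y\in\mathfrak h,$$
with the following two properties.

**(i)** $[X,K^{(j)}]=0$ for $j<r-1$, and $Z=[X,K^{(r-1)}]$ is nowhere zero.

**(ii)** Every $h\in H$ that commutes with $K(t),\dots,K^{(r-1)}(t)$ also commutes with $K^{(r)}(t)$.

Property (i) shows that both bounds in Theorem C are optimal.

### 5.1. Case (L)

We give one matrix function $K$, set the other $k-2$ components equal to zero, and take $X=K$. Property (i) then says that $[K(s),K(t)]$ vanishes to order exactly $\nu-1$ along $s=t$.

Let $n\ge4$ and $\mu=2n-5$. Put
$$
K(t)=\sum_{i=0}^{n-3}\Big((-1)^i\binom\mu i e^{(\mu-2i)t}E_{1,i+2}+e^{-(\mu-2i)t}E_{i+2,n}\Big).
$$
This has the required form, with $Y=-\operatorname{diag}(0,\mu,\mu-2,\dots,1,0)$. By the binomial theorem,
$$[K(s),K(t)]=\big(e^{s-t}-e^{t-s}\big)^{2n-5}E_{1n}.$$

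For $n=2,3$, let $Y$ be the shift given by $Ye_i=e_{i+1}$ and $Ye_n=0$. Put $u=e^{tY}e_1$, $\psi=e_n^Te^{-tY}$ and $K=u\psi$. Then
$$
[K(s),K(t)]=\frac{(t-s)^{n-1}}{(n-1)!}\Big(u(s)\psi(t)+(-1)^nu(t)\psi(s)\Big).
$$
For $n=2$ the order is $1$. For $n=3$ it is $3$, because $u\psi'-u'\psi\ne0$. This proves (i).

For (ii), suppose $h$ commutes with $K^{(j)}(t_0)$ for $j<\nu$. Then $e^{(t-t_0)Y}he^{-(t-t_0)Y}$ commutes with $K^{(j)}(t)$ for $j<\nu$ and all $t$. Theorem C(1) gives the conclusion.

### 5.2. Case (S)

Split $(\mathbb R^n,\eta)$ orthogonally into nondegenerate planes and at most one line. Choosing suitable nonzero skew-adjoint maps on the planes gives $Y\in\mathfrak{so}(\eta)$ with $n$ distinct complex eigenvalues. So there is a real vector $u_0$ such that the vectors $u_j=Y^ju_0$, $0\le j<n$, form a basis.

Write $w^\flat=\langle w,\cdot\rangle$. Let $a,b$ be a basis of $\{u_0,\dots,u_{n-3}\}^\perp$, and put
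$$u(t)=e^{tY}u_0,\qquad K=uu^\flat,\qquad X(0)=ba^\flat-ab^\flat .$$
The kernel of $X(0)$ is $\operatorname{span}(u_0,\dots,u_{n-3})$. So $X(0)$ commutes with $K^{(j)}(0)$ for $j\le n-3$. With $w=X(0)u_{n-2}\ne0$, we have
$$[X(0),K^{(n-2)}(0)]=wu_0^\flat+u_0w^\flat\ne0 .$$
This proves (i).

It suffices to check (ii) at $t=0$. If $h\in O(\eta)$ commutes with $K(0),\dots,K^{(n-1)}(0)$, then $(hu)(hu)^\flat\equiv uu^\flat \pmod{t^n}$. Hence $hu\equiv\pm u\pmod{t^n}$, and $h=\pm1$.

### 5.3. Proof of Theorem A(4)

Solve $h'=t\,hX$ with $h(0)=1$, and put $L=hKh^{-1}$. This is an analytic $W$-valued function on $\mathbb R$. By (i),
$$L^{(j)}=hK^{(j)}h^{-1}\quad(j<r),\qquad L^{(r)}=h\big(K^{(r)}+tZ\big)h^{-1}.$$
So the $(r-1)$-jets of $K$ and $L$ are conjugate at every time. By (ii), their $r$-jets are conjugate only at $t=0$.

For $n=1$ we have $r=0$, and we take $K=0$ and $L=(t,0,\dots,0)$ instead. Contact of order $q-1=k$ is then automatic, since $G$ is transitive on fanning $k$-jets.

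In all cases, let $\ell$ and $\tilde\ell$ be analytic curves with curvatures $K$ and $L$. The curve $\ell$ is homogeneous. The two curves have contact of order $q-1$, but their $q$-jets are equivalent only at $t=0$. So they are congruent on no open interval, and (1) and (2) fail at order $q-1$.

Moreover, all $(q-1)$-jets of $\tilde\ell$ lie in one orbit, while its $q$-jets do not. So $\tilde\ell$ is not homogeneous, and (3) fails at order $q-1$. ∎

### 5.4. The set $\Omega$ is needed

Let $n\ge2$, and let $\varphi(t)=e^{-1/t^2}$ with $\varphi(0)=0$. Choose $h\in H$ not commuting with $E_{11}$. Put $K=\varphi E_{11}$, with any other components zero. Let $L=K$ for $t\le0$ and $L=hKh^{-1}$ for $t\ge0$. The corresponding smooth curves have contact of every order, but they are not congruent on any neighbourhood of $0$.
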